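\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{center}
{\large\bf Neighbor Patterns in Partitions and Partial Matchings:\\
A Proof by Sorting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 3mm \noindent \textbf{Abstract.}
Chen, Fan and Zhao found a bijection from partial matchings with no
neighbor alignments, left nestings or right nestings to set partitions
with no right nestings, under which left crossings become transients.
We give a short proof of their theorem. When both families are written
as restricted growth words, the bijection only rearranges the letters
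between successive first occurrences. For a matching these letters are
sorted, and for a partition the least recently used of the remaining
letters always comes next. All four generating functions of Chen, Fan
and Zhao follow from the same encoding.

\section{Introduction}

The subject of this paper is a theorem of Chen, Fan and Zhao \cite{CFZ}
on partitions and partial matchings in which certain pairs of arcs are
forbidden. An \emph{arc} of a partition of $[n]=\{1,\ldots,n\}$ is a pair
$(i,j)$ such that $j$ is the next larger element in the block of $i$.
The element of a block of size one is a \emph{singleton}. In any other
block, the smallest element is an \emph{origin}, the largest is a
\emph{destination}, and the rest are \emph{transients}. A \emph{partial
matching} is a partition with no block of size greater than two. Two
arcs form
\begin{center}
\begin{tabular}{ll}
a \emph{neighbor alignment} & if they are $(i,j)$ and $(j+1,l)$,\\
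a \emph{left crossing} & if they are $(i,j)$ and $(i+1,l)$ with $i+1<j<l$,\\
a \emph{left nesting} & if they are $(i,j)$ and $(i+1,l)$ with $i+1<l<j$,\\
a \emph{right nesting} & if they are $(i,j)$ and $(h,j+1)$ with $h<i<j$.
\end{tabular}
\end{center}

Matchings of $[2n]$ into pairs with no left or right nestings go back to
Stoimenow \cite{Sto}. Bousquet-M\'elou, Claesson, Dukes and Kitaev
\cite{BCDK} related them to ascent sequences, and Claesson and Linusson
\cite{CL} encoded them by triangular matrices. Chen, Fan and Zhao
\cite{CFZ} took up partial matchings and partitions. Their question on
partitions without right crossings was answered by Yan and Xu \cite{YX}.

We keep the notation of \cite{CFZ}. Among the partial matchings of $[n]$
with $k$ arcs, let $\cP(n,k)$ consist of those with no neighbor
alignments, $\cQ(n,k)$ of those that also have no left nestings, and
$\cR(n,k)$ of those that in addition have no right nestings. The empty
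matching is allowed. Let $\cS(N,m)$ be the set of partitions of $[N]$
with $m$ blocks, and let $\cT(N,k)$ be the set of partitions of $[N]$
with $k$ arcs and no right nestings. The letters $P,Q,R,S,T$ denote the
cardinalities. The main theorem is the following
\cite[Theorems 4.1 and 5.1]{CFZ}.

\begin{theo}\label{main}
Let $0\le 2k\le n$ and $m=n-2k+1$. Each of the sets $\cR(n,k)$ and
$\cT(n-k+1,k)$ is in bijection with the set of compositions of $k$ into
$\binom{m+1}{2}$ nonnegative parts. Under the resulting bijection
$\cR(n,k)\to\cT(n-k+1,k)$, a matching with $t$ left crossings goes to a
partition with $t$ transients.
\end{theo}

It yields the generating functions of both families
\cite[Theorems 1.3 and 1.4]{CFZ}.

\begin{theo}\label{gfRT}
\[
\sum_{N\ge1}\sum_{k=0}^{N-1}R(N+k-1,k)x^Ny^k
=\sum_{N\ge1}\sum_{k=0}^{N-1}T(N,k)x^Ny^k
=\sum_{m\ge1}\frac{x^m}{(1-xy)^{\binom{m+1}{2}}}.
\]
\end{theo}

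The two remaining formulas \cite[Theorems 1.1 and 1.2]{CFZ} are not
needed for Theorem~\ref{main}, but they drop out of the first step of
our proof.

\begin{theo}\label{gfPQ}
\begin{align*}
\sum_{n\ge1}\sum_{k\ge0}P(n,k)x^ny^k
 &=\sum_{\ell\ge1}x^\ell\prod_{j=1}^{\ell}(1+jxy),\\
\sum_{n\ge1}\sum_{k\ge0}Q(n-1,k)x^ny^k
 &=\sum_{m\ge1}\frac{x^m}{\prod_{j=1}^{m}(1-jx^2y)}.
\end{align*}
\end{theo}

The difficult part of Theorem~\ref{main} is to recover a partition from
a composition. The proof in \cite{CFZ}, which is the only earlier one we
know, builds the partition one block at a time and inserts each new
endpoint among those already placed. It needs a search for an admissible
position, an argument that the search succeeds, and a uniqueness
argument that narrows a nesting step by step to a right nesting. We
build the partition from left to right instead. Nothing has to be
inserted, and existence and uniqueness both follow from the fact that an
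increasing sequence begins with its minimum (Lemma~\ref{key}).

Our contribution is this argument. The statements and the compositions
are due to Chen, Fan and Zhao, and we do not claim that the bijection
itself is new. On $\cQ(n,k)$, the map $\alpha$ below is a one-step form
of the inverse of their map in \cite[Theorem 3.1]{CFZ}. Cutting a word
at the first occurrences of its letters is a standard device, used for
related sequences in \cite[Section 4]{BCDK} and \cite[Section 2]{YX}.
That a triangular array of arc counts singles out one diagram with no
left or right nestings was shown for perfect matchings in
\cite[Theorem 8]{CL}. The rule in Lemma~\ref{key} is a local version of
the familiar first-in, first-out rule for nonnesting diagrams. Our proof
of Theorems~\ref{main} and~\ref{gfRT} relies on no outside result.

Section 2 turns matchings into partitions by erasing their origins, and
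gives Theorem~\ref{gfPQ}. Section 3 identifies $\cR(n,k)$ with the words
whose segments are sorted. Section 4 treats $\cT(N,k)$ and finishes the
proofs of Theorems~\ref{main} and~\ref{gfRT}. Throughout,
\[
m=n-2k+1,\qquad N=n-k+1=m+k,
\]
so a partition of $[N]$ has $k$ arcs exactly when it has $m$ blocks.

\section{Matchings without neighbor alignments}

We first describe $\cP(n,k)$ and $\cQ(n,k)$. Every cycle of a
permutation is written with its smallest element first, and a partition
is identified with the permutation whose cycles are its blocks, listed
in increasing order.

\begin{theo}\label{erase}
There is a bijection $\alpha$ from $\cP(n,k)$ to the set of permutations
of $[N]$ with $m$ cycles. It restricts to a bijection
$\cQ(n,k)\to\cS(N,m)$ that takes the number of left crossings to the
number of transients.
\end{theo}

\begin{proof}
Put an extra singleton $0$ in front of a partial matching $M$ of $[n]$
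with $k$ arcs. There are now $m$ singletons and $k$ destinations. Label
these points $1,\ldots,N$ from left to right, leaving the origins
unlabeled. A neighbor alignment is a destination directly followed by an
origin. So $M\in\cP(n,k)$ if and only if every maximal run of
consecutive origins directly follows a singleton. In that case, form for
each singleton the cycle
\begin{equation}\label{cycle}
(s,d_1,\ldots,d_r),
\end{equation}
where $s$ is its label, $r\ge0$ is the length of the run of origins
after it, and $d_t$ is the label of the partner of the $t$-th origin of
that run. Each label is used once and $s<d_t$, so these are the cycles
of a permutation $\alpha(M)$.

To invert $\alpha$, place $1,\ldots,N$ on a line. For each cycle
\eqref{cycle}, put $r$ new points directly after $s$ and join the $t$-th
of them to $d_t$. The new points are origins because $s<d_t$, and each
run of them follows a singleton. Then remove the singleton $1$.

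Two adjacent origins of $M$ correspond to entries $d_t,d_{t+1}$ of one
cycle. They give a left nesting if $d_t>d_{t+1}$ and a left crossing
otherwise. Hence $M\in\cQ(n,k)$ if and only if all cycles are
increasing, and then the left crossings correspond to the transients
$d_1,\ldots,d_{r-1}$ of the blocks.
\end{proof}

For example, take
\begin{equation}\label{example}
M=\{\{1,6\},\{2,9\},\{3,10\},\{4\},\{5,11\},\{7\},\{8,12\}\}.
\end{equation}
The points $0,4,6,7,9,10,11,12$ receive the labels $1,\ldots,8$, and
$\alpha(M)=(1,3,5,6)(2,7)(4,8)$.

\begin{proof}[Proof of Theorem \ref{gfPQ}]
Let $c(N,m)$ count the permutations of $[N]$ with $m$ cycles. By
Theorem~\ref{erase}, $P(\ell+k,k)=c(\ell+1,\ell+1-k)$ and
$Q(m+2k-1,k)=S(m+k,m)$. Now use the classical identities
\cite[Chapter 1]{Sta}
\[
\sum_{k\ge0}c(\ell+1,\ell+1-k)z^k=\prod_{j=1}^{\ell}(1+jz),\qquad
\sum_{k\ge0}S(m+k,m)z^k=\prod_{j=1}^{m}\frac1{1-jz},
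\]
with $z=xy$ and $z=x^2y$, respectively.
\end{proof}

\section{Right nestings in matchings}

To locate $\cR(n,k)$ inside $\cQ(n,k)$, we write partitions as words.
Number the blocks of $\pi\in\cS(N,m)$ by increasing minima, and let
$w_p$ be the number of the block containing $p$. Cutting this
\emph{restricted growth word} at the first occurrence of each letter
gives
\[
w_1w_2\cdots w_N=1\,v_1\,2\,v_2\cdots m\,v_m,
\]
where $v_j$ is a possibly empty word on the alphabet $[j]$. Conversely,
any such words $v_1,\ldots,v_m$ of total length $k$ come from exactly
one $\pi\in\cS(N,m)$. We call them the \emph{segments} of $\pi$. Their
positions are the elements of $[N]$ that are not block minima.

The \emph{content} of $\pi$ is the array $(a_{ij})_{1\le i\le j\le m}$,
where $a_{ij}$ is the number of letters $i$ in $v_j$. It lies in the set
$\cC$ of all such arrays of nonnegative integers with sum $k$, which are
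the compositions of $k$ into $\binom{m+1}{2}$ nonnegative parts.

\begin{theo}\label{match}
A matching $M\in\cQ(n,k)$ has no right nestings if and only if every
segment of $\alpha(M)$ is weakly increasing. Consequently, each array in
$\cC$ is the content of $\alpha(M)$ for exactly one $M\in\cR(n,k)$.
\end{theo}

\begin{proof}
Let $w$ be the word of $\alpha(M)$. No origin directly follows a
destination, so the pairs of adjacent destinations of $M$ are given by
the pairs of consecutive positions $p,p+1$ in a segment. Such a pair
gives a right nesting exactly when the partner of $p+1$ precedes the
partner of $p$. If $w_p=w_{p+1}$, this does not happen, since the cycles
are increasing. Otherwise the two partners lie in the runs after the
$w_{p+1}$-th and the $w_p$-th singleton, so it happens exactly when
$w_p>w_{p+1}$. The second assertion follows from Theorem~\ref{erase},
because a multiset has exactly one weakly increasing arrangement.
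\end{proof}

For the matching \eqref{example}, the word is
$\mathbf{1}\,\mathbf{2}\,1\,\mathbf{3}\,1\,1\,2\,3$, with first
occurrences in bold. The segment $v_1$ is empty, $v_2=1$ and $v_3=1123$.
Hence $M\in\cR(12,5)$.

\section{Right nestings in partitions}

It remains to show that each content also occurs exactly once in
$\cT(N,k)$. If the letter at position $p$ of a word has occurred before,
call the position of its most recent earlier occurrence the
\emph{predecessor} $p^-$ of $p$.

\begin{lem}\label{key}
Let $u$ be a word and let $A$ be a finite multiset of letters, each of
which occurs in $u$. There is exactly one arrangement $v$ of $A$ such
that, in the word $uv$, the predecessors increase along $v$.
\end{lem}

\begin{proof}
We use induction on $|A|$, the empty case being trivial. Among the
letters of $A$, let $a$ be the one whose last occurrence in $u$ is
earliest, say at position $q$. For any arrangement $v$ of $A$, the
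predecessor of a position of $v$ either lies in $v$ or is the last
occurrence in $u$ of a letter of $A$. So it is at least $q$, with
equality precisely for the first $a$ in $v$. Therefore the predecessors
increase along $v$ if and only if $v=av'$ and they increase along $v'$.
By induction, applied to $ua$ and to $A$ with one copy of $a$ removed,
there is exactly one such $v'$.
\end{proof}

\begin{theo}\label{part}
Each array in $\cC$ is the content of exactly one $\pi\in\cT(N,k)$.
\end{theo}

\begin{proof}
The arcs of a partition are the pairs $(p^-,p)$ of its word. A right
nesting is thus a pair of positions $p,p+1$ in one segment with
$(p+1)^-<p^-$. So a partition has no right nestings if and only if the
predecessors increase along every segment. The content prescribes the
multiset of letters of each $v_j$, and the condition on $v_j$ involves
only $v_j$ and the prefix $u=1\,v_1\cdots v_{j-1}\,j$, which contains
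every letter of $[j]$. By Lemma~\ref{key}, there is exactly one choice
for each of $v_1,\ldots,v_m$ in turn.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{gfRT}]
Theorems~\ref{match} and~\ref{part} give the two bijections with $\cC$.
Together they send $M\in\cR(n,k)$ to the partition $\pi\in\cT(N,k)$ with
the same content as $\alpha(M)$. The $i$-th blocks of $\pi$ and
$\alpha(M)$ both have $1+\sum_{j\ge i}a_{ij}$ elements. So the two
partitions have the same number of transients, and by
Theorem~\ref{erase} this is the number of left crossings of $M$.

Finally, $x^Ny^k=x^m(xy)^k$, and for fixed $m$ each of the
$\binom{m+1}{2}$ entries $a_{ij}$ contributes a factor $1/(1-xy)$.
Summing over $m\ge1$ gives Theorem~\ref{gfRT}.
\end{proof}

For the matching \eqref{example}, only $v_3$ can be rearranged. Here
$u=1213$ and $A=\{1,1,2,3\}$. Taking the least recently used of the
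remaining letters at each step gives $2,1,3,1$. The word of $\pi$ is
therefore $\mathbf{1}\,\mathbf{2}\,1\,\mathbf{3}\,2\,1\,3\,1$, that is,
$\pi=\{\{1,3,6,8\},\{2,5\},\{4,7\}\}$. As Figure~\ref{fig} shows, $M$
has two left crossings and $\pi$ has two transients. Sorting the
segments of $\pi$ returns $\alpha(M)$.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{0.5mm}
\begin{picture}(240,38)(-5,-10)
\multiput(0,0)(10,0){12}{\circle*{1.5}}
\qbezier(0,0)(25,30)(50,0)
\qbezier(10,0)(45,44)(80,0)
\qbezier(20,0)(55,44)(90,0)
\qbezier(40,0)(70,36)(100,0)
\qbezier(70,0)(90,26)(110,0)
\put(-1.5,-8){\scriptsize1}\put(8.5,-8){\scriptsize2}
\put(18.5,-8){\scriptsize3}\put(28.5,-8){\scriptsize4}
\put(38.5,-8){\scriptsize5}\put(48.5,-8){\scriptsize6}
\put(58.5,-8){\scriptsize7}\put(68.5,-8){\scriptsize8}
\put(78.5,-8){\scriptsize9}\put(87,-8){\scriptsize10}
\put(97,-8){\scriptsize11}\put(107,-8){\scriptsize12}
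\put(127,2){$\longleftrightarrow$}
\multiput(160,0)(10,0){8}{\circle*{1.5}}
\qbezier(160,0)(170,20)(180,0)
\qbezier(180,0)(195,28)(210,0)
\qbezier(210,0)(220,20)(230,0)
\qbezier(170,0)(185,28)(200,0)
\qbezier(190,0)(205,28)(220,0)
\put(158.5,-8){\scriptsize1}\put(168.5,-8){\scriptsize2}
\put(178.5,-8){\scriptsize3}\put(188.5,-8){\scriptsize4}
\put(198.5,-8){\scriptsize5}\put(208.5,-8){\scriptsize6}
\put(218.5,-8){\scriptsize7}\put(228.5,-8){\scriptsize8}
\end{picture}
\caption{A matching in $\cR(12,5)$ and its image in $\cT(8,5)$.}
\label{fig}
\end{figure}

We close with a remark on the self-modified ascent sequences mentioned
in \cite{CFZ}. By \cite[Section 4]{BCDK}, those with largest entry $m-1$
are the words $0A_0\,1A_1\cdots(m-1)A_{m-1}$ in which each $A_i$ is
weakly decreasing with letters in $\{0,\ldots,i\}$. By
Theorem~\ref{part}, sorting every segment into weakly decreasing order
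and subtracting $1$ from every letter is therefore a direct bijection
from $\cT(N,k)$ to these sequences of length $N$.

\end{document}
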